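\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\prop}[1]{\par\medskip\noindent$\bullet$ {\bf #1}\quad}
\begin{document}

\begin{center}
{\Large\bf The F-Basis For Bethe Vectors\\[.3em] Of The Infinite Heisenberg Chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We extend the factorizing Drinfel'd twist of the rational $sl(n)$ Heisenberg model, its polarization free creation operators and the resolved form of the nested Bethe vectors to infinitely many sites. For imaginary $\eta$ and real inhomogeneities, the twist is bounded with bounded inverse on the $p$-magnon space if and only if the inhomogeneities keep a positive distance $\delta$ from each other. In the best normalization its condition number is then at most $\exp(\pi|\eta|p/\delta)$, for every $n$ and every length. The infinite equally spaced chain attains this bound. The proof rests on an exact formula for the singular values of each nesting step: their squares are the eigenvalues of the exterior powers of a classical Ruijsenaars--Schneider Lax matrix. For $n=2$ we also obtain the sharp growth rate at every magnon density.
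\end{abstract}

\section{Introduction}

The Quantum Inverse Scattering Method produces eigenvectors from a few algebraic relations, but their expression in local spin variables is complicated. Maillet and Sanchez de Santos \cite{ms} found that a factorizing Drinfel'd twist $F$ removes much of this complication for the inhomogeneous $sl(2)$ chain. In the new basis the monodromy matrix is symmetric in the sites, and the creation operators contain no compensating pairs of spin flips. Albert, Boos, Flume and Ruhlig \cite{abfr} constructed the twist for $sl(n)$ and used it to write nested Bethe vectors in terms of $sl(2)$ building blocks. Albert and Ruhlig \cite{ar} gave a detailed derivation for $sl(3)$, and asked in their conclusion for an extension of the procedure to the thermodynamic limit.

The algebraic side of the subject has since been developed much further. Twists are known for higher spin \cite{terras} and for the XYZ-model \cite{xyz}, and the $sl(n)$ twist has been factorized level by level \cite{mw}. Triangular factorizations of R-matrices exist for quiver varieties \cite{mo} and for all Yangians \cite{gtw}. Off-shell Bethe vectors are available for the classical series \cite{lpr}. These works concern finitely many sites, where $F$ is invertible because it is triangular. In the applications to correlation functions \cite{kmt} the length is sent to infinity only after $F$ has dropped out of the formulas, and the spectral theory of the infinite lattice in \cite{bw} works with contour integral transforms. We know of no earlier estimate of $F$ or $F^{-1}$ which is uniform in the length. Such an estimate is needed because $F$ is not unitary. Without it, neither the new basis nor the expansion of a Bethe vector in it has to survive the limit.

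Here we answer the question of \cite{ar} for the infinite chain built on the reference state, in the regime where the R-matrices between sites are unitary. We find the necessary and sufficient condition for the construction to survive, together with the best constant for every $n$. At positive magnon density we show that, for separated inhomogeneities, the logarithm of the condition number is at most extensive, and we find the sharp coefficient for $n=2$ and for each single nesting step.

Two tools are borrowed. The first is the description of classical Lax matrices by Cherednik operators, due to Etingof and Ginzburg \cite{eg} and Oblomkov \cite{ob}, see also \cite{ch}. The second is H\"ormander's version of Bohr's inequality \cite{ho}. We prove what we use of both. The step which connects them to the spin chain is the identification of the inverse Gram matrix of a nesting step with a product of Cherednik operators. The Ruijsenaars--Schneider matrix also occurs in the quantum--classical duality \cite{gzz}, where it encodes transfer matrix eigenvalues. For a single magnon our criterion reduces to the classical one for Riesz sequences of Cauchy kernels \cite{ss}.

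The paper is arranged as follows. Section 2 fixes the notation. Section 3 recalls the twist and finds its best normalization, and section 4 computes singular values. Section 5 derives the bounds and shows that they are sharp. Section 6 contains the main result on the infinite chain and its Bethe vectors. We conclude in section 7.

\section{Basic definitions and notation}

We take $\eta\neq0$ purely imaginary and the inhomogeneities $z_1,\ldots,z_N$ real and distinct. The space $(\mathbb C^n)^{\otimes N}$, $n\ge2$, has the orthonormal basis $|\al\rangle=|\al_1\ldots\al_N\rangle$. We call $\al_j\in\{1,\ldots,n\}$ the colour of site $j$, and say that the site carries a {\sl magnon} if $\al_j\ne n$. For $\nu=(N_1,\ldots,N_n)$ the weight space $\cH_\nu$ is spanned by the $|\al\rangle$ with $N_a$ sites of colour $a$. We write $\cond A=\|A\|\,\|A^{-1}\|$.

With $\Pi$ the permutation operator, the R-matrix is
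\begin{equation}
R(\la,\mu)=b(\la,\mu)+c(\la,\mu)\Pi,\qquad
b(\la,\mu)=\frac{\la-\mu}{\la-\mu+\eta},\qquad
c(\la,\mu)=\frac{\eta}{\la-\mu+\eta}\,,
\end{equation}
and we put $f=1/b$. For real arguments $R$ is a unitary matrix, $|f|\geq1$, and
\begin{equation}
\overline{b(\la,\mu)}=b(\mu,\la),\qquad \overline{c(\la,\mu)}=c(\mu,\la).\label{conj}
\end{equation}
The monodromy matrix is $T^{(N)}(\la)=R_{0N}(\la,z_N)\cdots R_{01}(\la,z_1)$. Its entries $C_a=T_{na}$, $a<n$, are the creation operators. The nested Bethe vectors \cite{kr} are
\begin{equation}
\Psi=\sum_{a_1,\ldots,a_p}\Phi_{a_1\ldots a_p}\,C_{a_1}(\la_1)\cdots C_{a_p}(\la_p)\,\Omega,\qquad \Omega=|n\ldots n\rangle,\label{nbv}
\end{equation}
where $\Phi$ is a Bethe vector of the $sl(n-1)$ chain with inhomogeneities $\la_1,\ldots,\la_p$. The Bethe equations are not imposed.

We shall often reorder the chain. Let $x=(x_1,\ldots,x_N)$ run over the $N!$ orderings of the $z_j$, let $s_i$ exchange $x_i$ and $x_{i+1}$, and put $\Pi_i=\Pi_{i\,i+1}$. Every vector $v$ determines a function $v(x)=U_xv$ by
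\begin{equation}
v(z)=v,\qquad v(s_ix)=\big(b(x_i,x_{i+1})\Pi_i+c(x_i,x_{i+1})\big)\,v(x).\label{exch}
\end{equation}
This is consistent by the Yang--Baxter equation and $R_{12}R_{21}=1$. The operators $U_x$ are unitary. Since $b+c=1$, the factor in (\ref{exch}) acts trivially on basis vectors and covectors with equal colours at sites $i$ and $i+1$.

\section{The F-Basis}

Let $\al^\uparrow$ and $\al^\downarrow$ be the non-decreasing and the non-increasing rearrangement of $\al$. Let $x_\al$ and $x'_\al$ list the $z_j$ in order of non-decreasing and non-increasing $\al_j$. We define
\begin{equation}
(Fv)_\al=\langle\al^\uparrow|v(x_\al)\rangle,\qquad
(F'v)_\al=\langle\al^\downarrow|v(x'_\al)\rangle.\label{F}
\end{equation}
The order among sites of equal colour does not matter. The operator $F$ is the factorizing twist $F_{1\ldots N}$ of \cite{ms,abfr,ar}, written row by row, and $F'$ is the twist for the opposite order of colours. Both preserve the weight spaces. We put
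\begin{equation}
\beta_\al=\prod_{\al_i<\al_j}b(z_i,z_j),\qquad d_\al=|\beta_\al|^{-1},\qquad
\hat F=d^{1/2}F,\qquad \hat F'=d^{1/2}F',\label{bal}
\end{equation}
where $\beta$ and $d$ are read as diagonal matrices. As $d$ is symmetric in the sites, $\hat F$ is again a triangular factorizing twist. It only rescales the vectors of the F-basis. Its condition number $\chi(\nu)$ on $\cH_\nu$ has two general properties.

\prop{A} {\it On $\cH_\nu$ the singular values of $\hat F$ are symmetric under inversion, and
\begin{equation}
\chi(\nu)=\|\hat F\|^2=\|\hat F^{-1}\|^2=\min_q\,\cond(qF),
\end{equation}
where $q$ runs over all invertible diagonal matrices.}

\prop{B} {\it If $\nu$ is obtained from $\nu'$ by merging neighbouring colours, then $\chi(\nu)\le\chi(\nu')$.}
\medskip

We first isolate one {\sl nesting step}, as is done in a different form in \cite{mw}. Fix $1\le m<n$ and call the colours $1,\ldots,m$ low and the others high, so that $\mathbb C^n=V_{\rm lo}\oplus V_{\rm hi}$. Consider the sector with $k$ low sites, $0<k<N$. Let $P$ be the orthogonal projector onto
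\[
M=V_{\rm lo}^{\otimes k}\otimes V_{\rm hi}^{\otimes(N-k)},
\]
and let $Z=\Pi_1\cdots\Pi_{N-1}$, which moves the last tensor factor to the front. For a set $I$ of $k$ sites put $x_I=(z_I,z_{I^c})$ and $x'_I=(z_{I^c},z_I)$, each block in its original order. We define two maps from the sector to $\bigoplus_IM$, a space of the same dimension:
\begin{equation}
(\cF v)_I=P\,v(x_I),\qquad (\cF'v)_I=PZ^k\,v(x'_I).\label{step}
\end{equation}
As before we set $\beta_I=\prod_{i\in I,\,j\notin I}b(z_i,z_j)$, $d_I=|\beta_I|^{-1}$ and $\hat\cF=d^{1/2}\cF$. One can sort all colours by first separating low from high and then sorting each block. Therefore
\begin{equation}
F=\Big(\bigoplus_I F_{\rm lo}(z_I)\otimes F_{\rm hi}(z_{I^c})\Big)\,\cF ,\label{fact}
\end{equation}
and the same formula holds with primes, or with hats, on all factors.

We need the relations
\begin{equation}
\cF'\cF^\dagger=\diag(\beta_I),\qquad F'F^\dagger=\diag(\beta_\al),\qquad F'F'^\dagger=\overline{FF^\dagger}.\label{bi}
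\end{equation}
The second one is a form of the known inversion formula for $F$ \cite{ms,abfr,mw}. The $(I,J)$ block of $\cF'\cF^\dagger$ is $PZ^kU_{x'_I}U_{x_J}^{-1}$ restricted to $M$. For $I=J$ it contains $k(N-k)$ factors (\ref{exch}), which have to carry $k$ low colours past $N-k$ high ones. Each factor must then contribute its term $b\,\Pi$, and the result is $\beta_I$.

For $I\neq J$ choose $j\in I\setminus J$. Reordering inside a block only multiplies the $(I,J)$ block by an invertible operator on $M$. We may thus assume that $z_j$ stands last in both $x_J$ and $x'_I$. The last site is then not touched. Its initial colour is high and its final colour has to be low, so the block vanishes. This proves the first relation, and the second follows from (\ref{fact}) by induction on $n$.

For the third relation reflect the chain in $(FF^\dagger)_{\al\al'}=\langle\al^\uparrow|U_{x_\al}U_{x_{\al'}}^{-1}|\al'^\uparrow\rangle$. This gives the corresponding entry of $F'F'^\dagger$, and it exchanges the two arguments of every weight. By (\ref{conj}) the exchange is complex conjugation.

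To prove {\bf A} we may take $q$ positive. The third relation shows that $qF$ and $qF'$ have the same singular values. The second gives $(\hat F^\dagger)^{-1}=K\hat F'$ with the unitary diagonal matrix $K=(d\beta)^{-1}$. Hence $\hat F^{-1}$ and $\hat F$ have the same singular values. Moreover $(\hat F\hat F^\dagger)^{-1}=K\hat F'\hat F^{-1}$ is similar to $K(qF')(qF)^{-1}$. Its largest eigenvalue $\chi(\nu)$ is therefore at most $\|qF'\|\,\|(qF)^{-1}\|=\cond(qF)$.

To prove {\bf B}, let $\pi$ be the monotone map which merges the colours, and define $\iota:\cH_\nu\to\cH_{\nu'}$ by $(\iota v)_\al=v_{\pi(\al)}$. This is a multiple of an isometry and it commutes with all $\Pi_i$. An ordering which sorts $\al$ also sorts $\pi(\al)$, so $F\iota=\iota F$. It follows that $\|\hat F\iota v\|=\|qFv\|$, where $q_{\al'}^2=\sum_{\pi(\al)=\al'}d_\al$. Thus $\chi(\nu)\le\cond(qF)\le\chi(\nu')$.

\section{The Spectrum Of The Twist}

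Put $d_i=\prod_{j\ne i}|f(z_i,z_j)|$ and consider the $N\times N$ matrix
\begin{equation}
L_{ij}=\frac{\eta\,\sqrt{d_id_j}}{z_j-z_i+\eta}\,.\label{lax}
\end{equation}
It is the Lax matrix of the rational Ruijsenaars--Schneider model \cite{rs} at positions $z_j$ and zero momenta. It also equals $\hat F\hat F^\dagger$ for $n=2$ and one magnon. Indeed, for $i\ne j$ we may use the orderings $(z_j,z_i,\ldots)$ and $(z_i,z_j,\ldots)$, which differ by a single exchange, and we get $(FF^\dagger)_{ij}=c(z_j,z_i)$. So $L$ is positive definite. We denote its eigenvalues by $e^{\ep_1}\ge\ldots\ge e^{\ep_N}$ and put
\[
\cE_k=\ep_1+\ldots+\ep_k .
\]
By {\bf A} we have $\ep_j=-\ep_{N+1-j}$. These $N$ numbers determine the spectrum in every sector, in the manner of free fermions.

\prop{C} {\it For all $n$, $m$ and $k$, the eigenvalues of $\hat\cF\hat\cF^\dagger$ are
\begin{equation}
\exp\Big(\sum_{j\in J}\ep_j\Big),\qquad J\subset\{1,\ldots,N\},\quad |J|=k,\label{spec}
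\end{equation}
each set $J$ being counted $\dim M$ times.}
\medskip

The idea is to let permutations act on the orderings instead of the colours. On functions of $x$ we introduce
\begin{equation}
(\tau_i\phi)(x)=\phi(s_ix)+\eta\,\frac{\phi(s_ix)-\phi(x)}{x_i-x_{i+1}},\qquad
(\omega\phi)(x)=\kappa(x_1)\,\phi(x_2,\ldots,x_N,x_1),
\end{equation}
with numbers $\kappa_j=\kappa(z_j)$ which are arbitrary for the moment. Equation (\ref{exch}) is equivalent to
\begin{equation}
\tau_i\,v(\cdot)=\Pi_i\,v(\cdot).\label{taupi}
\end{equation}
The $\tau_i$ satisfy the Coxeter relations of $\cS_N$. This is well known, and it also follows from (\ref{taupi}): for $n=N$ the function $\langle12\ldots N|v(x)\rangle$ is arbitrary, since $F$ is invertible. Being polynomial in $\eta$, the relations hold for all complex $\eta$.

Let $\gamma=\tau_{N-1}\cdots\tau_1$. The definition of $\omega$ and the relations of $\cS_N$ give, for $i\le N-2$,
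\begin{equation}
\omega\tau_i=\tau_{i+1}\omega,\qquad \omega^2\tau_{N-1}=\tau_1\omega^2,\qquad
\gamma\tau_{i+1}=\tau_i\gamma,\qquad \gamma^2\tau_1=\tau_{N-1}\gamma^2.\label{rel}
\end{equation}
Hence $Y_1=\omega\gamma$ commutes with $\tau_2,\ldots,\tau_{N-1}$. Its conjugates $Y_j=\gamma^{1-j}Y_1\gamma^{j-1}$, the Cherednik operators, are then permuted by $\cS_N$ in the natural way, and
\begin{equation}
Y_1\cdots Y_k=\omega^k\gamma^k.
\end{equation}
By (\ref{rel}) the product $Y_1Y_2$ commutes with $\tau_1$, which means $Y_1Y_2=Y_2Y_1$. By conjugation all $Y_j$ commute.

We now connect these operators with the twist. Let $\cW(M)$ be the space of $M$-valued functions $\phi$ with $\tau_i\phi=\Pi_i\phi$ for all $i\ne k$. It is the space of invariants of $\cS_k\times\cS_{N-k}$ acting by $\tau_i\otimes\Pi_i$, and $Y_1\cdots Y_k$ preserves it. An element is determined by its values at the $x_I$, because (\ref{exch}) holds for $i\neq k$. The function $\phi=Pv(\cdot)$ lies in $\cW(M)$ and has the values $(\cF v)_I$. Since $\cF$ is invertible, evaluation at the $x_I$ identifies $\cW(M)$ with $\bigoplus_IM$.

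The $\Pi_i$ commute with the $\tau_j$, so (\ref{taupi}) gives $Z^kv(\cdot)=\gamma^kv(\cdot)$. Also $x'_I$ is obtained by rotating $x_I$ through $k$ places. With $K_I=\prod_{i\in I}\kappa_i$ we find $K_I(\cF'v)_I=(\omega^k\gamma^k\phi)(x_I)$, that is
\begin{equation}
K\cF'\cF^{-1}=Y_1\cdots Y_k\big|_{\cW(M)}\,.\label{key}
\end{equation}

Let $y$ denote the operator (\ref{key}) for $k=1$ and $M=\mathbb C$ with trivial action. It acts in a space of dimension $N$. We claim that for every $r\geq1$
\begin{equation}
\tr_{\cW(M)}(Y_1\cdots Y_k)^r=\dim M\cdot\tr\,\big({\textstyle\bigwedge^k}y\big)^r.\label{trace}
\end{equation}
The left side is a polynomial in $\eta$ and the $\kappa_j$, as one sees by inserting the average over $\cS_k\times\cS_{N-k}$. The right side is a polynomial in the traces of powers of $y$, and so has the same property. It is thus enough to prove (\ref{trace}) for distinct $\kappa_j$ and small $\eta$.

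At $\eta=0$ the operator $Y_j$ is multiplication by $\kappa(x_j)$. Hence $\prod_{i<j}(Y_i-Y_j)$ is invertible for small $\eta$, and a joint eigenvector has distinct eigenvalues $y_1,\ldots,y_N$. Its $N!$ translates under $\cS_N$ have different joint eigenvalues, so they form a basis of all scalar functions. The group $\cS_k\times\cS_{N-k}$ permutes this basis freely, and its orbits are labelled by the set $\{y_j\}_{j\in J}$ of eigenvalues of $Y_1,\ldots,Y_k$. Each orbit contributes one copy of $M$ to $\cW(M)$, on which $Y_1\cdots Y_k=\prod_{j\in J}y_j$. The case $k=1$ shows that the $y_j$ are the eigenvalues of $y$. This proves (\ref{trace}).

Finally we return to the given $\eta$ and choose the phases
\begin{equation}
\kappa_i=d_i^{-1}\prod_{j\ne i}f(z_i,z_j).\label{kappa}
\end{equation}
By (\ref{conj}) the pairs inside $I$ cancel in $K_I$, so $K_I=(d_I\beta_I)^{-1}$. The first relation (\ref{bi}) now shows that $(\hat\cF\hat\cF^\dagger)^{-1}$ is similar to (\ref{key}). In particular $L^{-1}$ is similar to $y$. Since the traces of all powers determine the spectrum, (\ref{trace}) proves {\bf C}.

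For $n=2$ there is only one step, and {\bf C} gives all singular values of $\hat F$. The diagonal entries of $\hat F\hat F^\dagger$ are the $d_I$, so
\begin{equation}
\max_{|I|=k}d_I\ \le\ \chi(k,N-k)=e^{\cE_k}\ \le\ \sum_{|I|=k}d_I\,.\label{two}
\end{equation}
If all $z_j$ lie in an interval of length $\ell$, this gives $\chi\ge(1+|\eta|^2/\ell^2)^{k(N-k)/2}$. A bound uniform in $N$ therefore requires the inhomogeneities to spread out.

\section{The Thermodynamic Limit}

In this section we assume $|z_i-z_j|\ge\delta>0$ for $i\ne j$, and we put
\begin{equation}
t=\frac{\pi|\eta|}{\delta},\qquad \Gamma=\frac{\sinh t}{t}=\prod_{r\ge1}\Big(1+\frac{t^2}{\pi^2r^2}\Big).\label{t}
\end{equation}
Let $p_l=N_1+\ldots+N_{n-l}$. Then $p_0=N$, and for $l\geq 1$ the number $p_l$ counts the Bethe roots of level $l$. The number of magnons is $p=p_1$.

\prop{D} {\it For all $N$, $k$ and $\nu$,
\begin{gather}
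\cE_k\le t\,\frac{k(N-k)}{N}\,,\label{D1}\\
\max_{l}\cE_{p_l}\ \le\ \ln\chi(\nu)\ \le\ t\,\min\Big\{p,\ \sum_{l\ge1,\;p_l>0}p_l\Big(1-\frac{p_l}{p_{l-1}}\Big)\Big\}.\label{D2}
\end{gather}}

\prop{E} {\it For $z_j=j\delta$ we have
\begin{equation}
\sum_{j=1}^N\Big(\ep_j-t\,\frac{N+1-2j}{N}\Big)^2\le \frac{4\Gamma e^tt^2}{\pi^2}\,(1+\ln N).\label{E1}
\end{equation}
As $N\to\infty$ it follows that
\begin{equation}
\frac{\cE_k}{N}\to t\rho(1-\rho)\quad\hbox{if }\ \frac kN\to\rho,\qquad\quad
\chi(\nu)\to e^{tp}\quad\hbox{if $N_1,\ldots,N_{n-1}$ are fixed.}\label{E2}
\end{equation}}

To prove (\ref{D1}) we write $L$ in terms of an exponential. On polynomials of degree less than $N$ we use the basis $\prod_{l\ne j}(u-z_l)$, $j=1,\ldots,N$. Evaluating at the $z_i$, one finds that $d/du$ has Calogero's matrix \cite{ca}
\[
\partial_{ij}=\frac1{z_i-z_j}\quad(i\neq j),\qquad \partial_{ii}=\sum_{l\ne i}\frac1{z_i-z_l}\,,
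\]
and that the shift $u\to u+\eta$ has the matrix $(e^{\eta\partial})_{ij}=\kappa_id_i\,c(z_i,z_j)$, with $\kappa_i$ from (\ref{kappa}). Thus the transpose of $L$ is similar to $\kappa^{-1}e^{\eta\partial}$. Since $\kappa$ is unitary, $e^{\cE_k}\le\|\bigwedge^ke^{\eta\partial}\|$.

The diagonal of $\eta\partial$ is imaginary. The Hermitian part of $\eta\partial$ is therefore the matrix $H$ with $H_{ij}=\eta/(z_i-z_j)$ and $H_{ii}=0$. For any matrix $X$, $\ln\|e^X\|$ is at most the largest eigenvalue of $(X+X^\dagger)/2$. Applied in the $k$-th exterior power, this bounds $\cE_k$ by the sum of the $k$ largest eigenvalues of $H$. In other words
\[
\cE_k\le\tr(QH)
\]
for some orthogonal projector $Q$ of rank $k$. Consider the real function
\[
g(s)=\sum_{i\ne j}Q_{ij}\,\frac{e^{\ii(z_j-z_i)s}}{\ii(z_j-z_i)}\,.
\]
We have $|\tr(QH)|=|\eta|\,|g(0)|$, and all frequencies of $g$ have modulus at least $\delta$. The function $g'+k$ is the expectation of $Q$ in the vector $(e^{\ii z_js})_j$, of squared norm $N$. Hence $-k\le g'\le N-k$. It remains to show that these properties imply
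\begin{equation}
|g(0)|\le\frac\pi\delta\,\frac{k(N-k)}N\,.\label{bohr}
\end{equation}

This is a case of H\"ormander's inequality \cite{ho}, and we recall the proof by counting zeros. By continuity we may take $\delta$ and the $z_j$ rational. Then $g$ has a period $2\pi r/\delta$ with $r$ an integer. Choose $A>k$ and $B>N-k$. Let $g_0$ be the triangular wave with period $2\pi/\delta$, mean zero, slopes $B$ and $-A$, and a maximum at $0$. Its height is $g_0(0)=\pi AB/(\delta(A+B))$.

The difference $g_0-g$ is strictly monotone on each of the $2r$ intervals of linearity of $g_0$ in one common period. Suppose $g(0)\ge g_0(0)$. Then the difference does not change sign on the two intervals next to $0$, so it has at most $2r-2$ sign changes $s_a$ per period. The product $\prod_a\sin\big(\delta(s-s_a)/2r\big)$ changes sign at the same points, and so is not orthogonal to $g_0-g$. But all its frequencies have modulus less than $\delta$, while $g_0-g$ has no such frequency. This contradiction shows $g(0)<g_0(0)$. Letting $A\to k$, $B\to N-k$ and treating $-g$ likewise, we obtain (\ref{bohr}) and hence (\ref{D1}).

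We turn to (\ref{D2}). The lower bound follows from {\bf B} and (\ref{two}) by merging the colours into two groups. For the upper bounds we use the factorization (\ref{fact}) of $\hat F$. By {\bf C} and (\ref{D1}), a step which separates $k$ out of $N$ sites has squared norm at most $e^{tk(N-k)/N}$, and the two subchains are again $\delta$-separated. Splitting off the highest colour at each step gives the second entry of the minimum. For the first entry, {\bf B} allows us to replace $\nu$ by the finer weight $(1,\ldots,1,N-p)$, in which each magnon has its own colour. We then split off the lowest colour at each step. There are at most $p$ steps, each with $k=1$ and squared norm at most $e^t$. This proves {\bf D}.

For {\bf E} put $a_j=t(N+1-2j)/N$. The partial sums of the $a_j$ are the right sides of (\ref{D1}). Hence $\Delta_k=\sum_{j\le k}(a_j-\ep_j)\geq0$, with $\Delta_N=0$, and all $a_j$ and $\ep_j$ lie in $[-t,t]$. Taylor's formula and summation by parts give
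\begin{equation}
\sum_je^{a_j}-\tr L\ \ge\ \sum_{k<N}(e^{\ep_k}-e^{\ep_{k+1}})\Delta_k+\frac{e^{-t}}2\sum_j(a_j-\ep_j)^2,\label{tay}
\end{equation}
and the first sum on the right is non-negative. On the left we have $\sum_je^{a_j}=\sinh t/\sinh(t/N)\le N\Gamma$ and $\tr L=\sum_jd_j$. For equal spacing, the product (\ref{t}) and $\sum_{r\ge j}r^{-2}\le2/j$ give
\[
d_j\ge\Gamma\Big(1-\frac{t^2}{\pi^2j}-\frac{t^2}{\pi^2(N+1-j)}\Big).
\]
The left side of (\ref{tay}) is thus at most $2\Gamma t^2(1+\ln N)/\pi^2$, which proves (\ref{E1}).

By the Cauchy--Schwarz inequality $\Delta_k=O(\sqrt{N\ln N})$, and the first limit (\ref{E2}) follows. For fixed $p\ge1$, (\ref{E1}) provides an index $j$ with $p\le j\le p+\sqrt N$ and $\ep_j-a_j\to0$. Since $t\ge\ep_1\ge\ep_p\ge\ep_j$ and $a_j\to t$, we get $\cE_p\to tp$. The second limit now follows from (\ref{D2}).

\section{Bethe Vectors}

Let $z_1,z_2,\ldots$ be an infinite sequence of distinct real numbers. The Hilbert space $\cH=\bigoplus_p\cH^{(p)}$ has as orthonormal basis the configurations with finitely many magnons, and $p$ is their number. Let $Q_N$ project onto the configurations without magnons beyond site $N$. We identify its range with the $N$-site chain.

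If $\al$ has no magnon beyond site $N$, it can be sorted without moving the later sites. The row $\al$ of (\ref{F}) is then the same for all longer chains. For $v\in\cH^{(p)}$ the rule
\begin{equation}
Q_NFv=F_{1\ldots N}\,Q_Nv\qquad\hbox{for all }N\label{stab}
\end{equation}
thus defines $Fv$ as a sequence, which need not be square summable. The factor $d_\al$ in (\ref{bal}) becomes an infinite product. We can now state the main result.

\prop{I} {\it Let $n\ge2$ and $p\ge1$. Some diagonal rescaling $qF$ is a bounded operator on $\cH^{(p)}$ with bounded inverse if and only if $\delta=\inf_{i\ne j}|z_i-z_j|>0$. In that case both $F$ and $\hat F$ have this property, and
\begin{equation}
e^{-\pi|\eta|p/\delta}\,\|v\|^2\le\|\hat Fv\|^2\le e^{\pi|\eta|p/\delta}\,\|v\|^2 .\label{main}
\end{equation}
For $z_j=j\delta$ no rescaling has a condition number smaller than $e^{\pi|\eta|p/\delta}$.}

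\prop{II} {\it Let $\delta>0$ and $\la\notin\{z_j-\eta\}$. With the phases $\theta_N=\exp\big(-\sum_{j\le N,\,z_j\ne0}\eta/z_j\big)$, the strong limit
\[
T(\la)=\lim_{N\to\infty}\diag(\theta_N,\ldots,\theta_N,1)\,T^{(N)}(\la)
\]
exists, is bounded and satisfies the RTT relation. The operators $\tilde C_a=FC_aF^{-1}$ are bounded from $\cH^{(p)}$ to $\cH^{(p+1)}$. Their matrix elements are those of the polarization free operators of the finite chains.}

\prop{III} {\it Let $\delta>0$. The vectors $\xi_\al=F^{-1}|\al\rangle$ form a Riesz basis of $\cH^{(p)}$. Every Bethe vector (\ref{nbv}) with parameters away from the poles lies in $\cH^{(p)}$ and has the unconditionally convergent expansion $\Psi=\sum_\al\tilde\Psi_\al\,\xi_\al$. Here $\tilde\Psi_\al$ is the F-basis component computed on any initial segment which contains the magnons of $\al$.}
\medskip

We begin with {\bf I}. Let $\delta>0$. Every pair of sites of different colour contains a magnon, and $\prod_{j\ne i}|f(z_i,z_j)|\le\Gamma$ by separation. Hence $1\le d_\al\le\Gamma^p$. By {\bf A} and (\ref{D2}), the inequalities (\ref{main}) hold for $\hat F_{1\ldots N}$ and the vector $Q_Nv$. The finite products increase to $d_\al$, so (\ref{main}) follows by monotone convergence.

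To see that $F$ is onto, take $w\in\cH^{(p)}$ and put $v_N=F_{1\ldots N}^{-1}Q_Nw$. These vectors are uniformly bounded and satisfy $Q_Nv_{N'}=v_N$ for $N'\ge N$. They therefore converge to a vector $v$, and $Fv=w$.

Conversely, let $qF$ be bounded with bounded inverse. By (\ref{stab}), the operator $qF_{1\ldots N}$ and its inverse are the compressions of $qF$ and its inverse to the range of $Q_N$. We restrict to the colours $n-1$ and $n$ and use {\bf A} and (\ref{two}). For every $N>p$ this gives
\begin{equation}
\cond(qF)\ \ge\ e^{\cE_p}\ \ge\ \max_{|I|=p}d_I\ \ge\ \max_{i<j\le N}\frac{|\eta|}{|z_i-z_j|}\,.
\end{equation}
In the last step $I$ is chosen to contain $i$ but not $j$. Hence $\delta>0$. For equal spacing $\cE_p\to tp$, which proves the last assertion of {\bf I}.

For {\bf II} note that $\sum_{z_j\neq0}z_j^{-2}<\infty$ by separation. The matrix $R(\la,z)$ is normal, with eigenvalues $1$ and $(\la-z-\eta)/(\la-z+\eta)$. The squared modulus of the second one is $1-4\,{\rm Im}\la\,{\rm Im}\eta/|\la-z+\eta|^2$. So $\|R(\la,z)\|=1+O(z^{-2})$, and the $T^{(N)}(\la)$ are uniformly bounded. It suffices to prove convergence on vectors $v$ without magnons beyond some site. For all later sites $N$,
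\begin{align*}
T^{(N)}_{a'a}v&=b(\la,z_N)\,T^{(N-1)}_{a'a}v\qquad(a'<n),\\
T^{(N)}_{na}v&=T^{(N-1)}_{na}v+c(\la,z_N)\sum_{a'<n}E^{(N)}_{a'n}\,T^{(N-1)}_{a'a}v ,
\end{align*}
where $E^{(N)}_{a'n}$ is the matrix unit at site $N$. The first line converges after multiplication by $\theta_N$, because $b(\la,z)e^{-\eta/z}=1+O(z^{-2})$. In the second line the increments are mutually orthogonal, since they have their last magnon at different sites. Their norms are $O(1/|z_N|)$, so this line converges too.

The tensor square of the diagonal prefactor commutes with $R$. Products of uniformly bounded, strongly convergent operators converge strongly, so the RTT relation passes to the limit.

An auxiliary line with outgoing colour $n$ crosses a site of outgoing colour $n$ unchanged and with weight one. Hence $Q_NC_a=C_a^{(N)}Q_N$. Together with (\ref{stab}) this yields
\begin{equation}
Q_N\,FC_aF^{-1}=F_{1\ldots N}\,C_a^{(N)}F_{1\ldots N}^{-1}\,Q_N,\qquad Q_NF\Psi=F_{1\ldots N}\Psi^{(N)}.
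\end{equation}
The first identity completes {\bf II}. The second gives {\bf III}, since $F$ is an isomorphism of $\cH^{(p)}$ by {\bf I}.

The explicit expressions of \cite{abfr,ar} thus hold with all site labels running to infinity. We write this out for $sl(3)$. One of the creation operators is
\begin{equation}
\tilde C_2(\la)=\sum_{i=1}^\infty c(\la,z_i)\,E_{23}^{(i)}\bigotimes_{j\ne i}\diag\Big\{b(\la,z_j),\ \frac{b(\la,z_j)}{b(z_i,z_j)},\ 1\Big\}_{[j]}.
\end{equation}
The $sl(2)$ building block of the Bethe vectors is
\[
B(u_1,\ldots,u_r|w_1,\ldots,w_r)=\sum_{\sigma\in\cS_r}\prod_{i=1}^rc(u_i,w_{\sigma(i)})\prod_{j>i}\frac{b(u_i,w_{\sigma(j)})}{b(w_{\sigma(i)},w_{\sigma(j)})}\,.
\]
Let $\bar\la$ be the $p$ roots of the first level and $\bar\mu$ those of the second. Label a configuration by the sets $X$ and $X'$ of inhomogeneities at the sites of colour $1$ and $2$, so that $|X|=|\bar\mu|$ and $|X|+|X'|=p$. The finite chain components found in \cite{ar} are\footnote{In \cite{ar} the sum is written over permutations of $\bar\la$. In the normalization (\ref{nbv}) each partition is counted once.}
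\begin{equation}
\tilde\Psi_{X,X'}=\sum_{\substack{\bar\la=\bar u\sqcup\bar u'\\|\bar u|=|\bar\mu|}}
B(\bar\mu|\bar u)\,B(\bar u|X)\,B(\bar u'|X')\prod_{u'\in\bar u'}\frac{\prod_{x\in X}b(u',x)}{\prod_{u\in\bar u}b(u',u)}\,.
\end{equation}
On every infinite chain with $\delta>0$ we therefore have
\begin{equation}
\Psi=\sum_{X,X'}\tilde\Psi_{X,X'}\,\xi_{X,X'},\qquad
e^{-tp}\|\Psi\|^2\le\sum_{X,X'}d_{X,X'}\,|\tilde\Psi_{X,X'}|^2\le e^{tp}\|\Psi\|^2 ,
\end{equation}
with constants which do not depend on the Bethe roots. This is the resolved form of the nested Bethe vector on infinitely many sites.

\section{Conclusion}

For real inhomogeneities and imaginary $\eta$, the F-basis of the rational $sl(n)$ chain remains a Riesz basis of each magnon sector at infinite length exactly when the inhomogeneities are uniformly separated. The polarization free operators and the resolved Bethe vectors then keep their form. The optimal condition number is at most $e^{\pi|\eta|/\delta}$ per magnon, independently of the rank, and this constant is sharp. No rescaling of the basis gives a bounded limit with bounded inverse if the inhomogeneities accumulate.

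At positive density the condition number diverges for equal spacing, and we have determined its exponential rate for $n=2$ and for every single nesting step. For the full twist with $n\ge3$, (\ref{D2}) and (\ref{E2}) bound the rate from both sides, but we have not found its value. We have not treated the trigonometric and elliptic models. Cherednik operators exist in those cases as well, so an analogue of {\bf C} is a natural next question.

\begin{thebibliography}{99}\small
\bibitem{ms} J.M. Maillet, J. Sanchez de Santos, {\it Drinfel'd twists and algebraic Bethe ansatz}, arXiv:q-alg/9612012.
\bibitem{abfr} T.-D. Albert, H. Boos, R. Flume, K. Ruhlig, {\it Resolution of the nested hierarchy for rational $sl(n)$ models}, J. Phys. A {\bf 33} (2000) 4963.
\bibitem{ar} T.-D. Albert, K. Ruhlig, {\it A new basis for Bethe vectors of the Heisenberg model}, arXiv:nlin/0101017.
\bibitem{terras} V. Terras, {\it Drinfel'd twists and functional Bethe ansatz}, arXiv:math-ph/9902009.
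\bibitem{xyz} T.-D. Albert, H. Boos, R. Flume, R. Poghossian, K. Ruhlig, {\it The Drinfel'd twisted XYZ model}, arXiv:nlin/0005023.
\bibitem{mw} S.G. McAteer, M. Wheeler, {\it On factorizing $F$-matrices in $Y(sl_n)$ and $U_q(\widehat{sl_n})$ spin chains}, arXiv:1112.0839.
\bibitem{mo} D. Maulik, A. Okounkov, {\it Quantum groups and quantum cohomology}, Ast\'erisque {\bf 408} (2019).
\bibitem{gtw} S. Gautam, V. Toledano Laredo, C. Wendlandt, {\it The meromorphic R-matrix of the Yangian}, arXiv:1907.03525.
\bibitem{lpr} A. Liashyk, S. Pakuliak, E. Ragoucy, {\it Bethe vectors in quantum integrable models with classical symmetries}, arXiv:2601.00713.
\bibitem{kmt} N. Kitanine, J.M. Maillet, V. Terras, Nucl. Phys. B {\bf 554} (1999) 647; Nucl. Phys. B {\bf 567} (2000) 554.
\bibitem{bw} A. Borodin, M. Wheeler, {\it Coloured stochastic vertex models and their spectral theory}, arXiv:1808.01866.
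\bibitem{eg} P. Etingof, V. Ginzburg, {\it Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. {\bf 147} (2002) 243.
\bibitem{ob} A. Oblomkov, {\it Double affine Hecke algebras and Calogero--Moser spaces}, arXiv:math/0303190.
\bibitem{ch} O. Chalykh, {\it Quantum Lax pairs via Dunkl and Cherednik operators}, arXiv:1804.01766.
\bibitem{ho} L. H\"ormander, {\it A new proof and a generalization of an inequality of Bohr}, Math. Scand. {\bf 2} (1954) 33. For the bound $\|H\|\le t$ see also H.L. Montgomery, R.C. Vaughan, {\it Hilbert's inequality}, J. London Math. Soc. (2) {\bf 8} (1974) 73.
\bibitem{gzz} A. Gorsky, A. Zabrodin, A. Zotov, {\it Spectrum of quantum transfer matrices via classical many-body systems}, JHEP {\bf 01} (2014) 070.
\bibitem{ss} H.S. Shapiro, A.L. Shields, {\it On some interpolation problems for analytic functions}, Amer. J. Math. {\bf 83} (1961) 513.
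\bibitem{kr} P.P. Kulish, N.Yu. Reshetikhin, J. Phys. A {\bf 16} (1983) L591.
\bibitem{rs} S.N.M. Ruijsenaars, H. Schneider, {\it A new class of integrable systems and its relation to solitons}, Ann. Phys. {\bf 170} (1986) 370.
\bibitem{ca} F. Calogero, {\it Lagrangian interpolation and differentiation}, Lett. Nuovo Cimento {\bf 35} (1982) 273.
\end{thebibliography}
\end{document}
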